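\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Bu}{\bm{u}}
\newcommand{\Bv}{\bm{v}}
\newcommand{\Bw}{\bm{w}}
\newcommand{\Bx}{\bm{x}}
\newcommand{\By}{\bm{y}}
\newcommand{\Bz}{\bm{z}}
\newcommand{\Bh}{\bm{h}}
\newcommand{\Bb}{\bm{b}}
\newcommand{\Br}{\bm{r}}
\newcommand{\BA}{\bm{A}}
\newcommand{\BM}{\bm{M}}
\newcommand{\BS}{\bm{S}}

\begin{document}
\title{Fractional Korn's inequalities from a three-point identity}
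\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the fractional Korn's first and second
inequalities without boundary conditions. An algebraic identity compares two
nearby points with a distant third point. Averaging over the third point bounds
the Gagliardo seminorm by the seminorm of projected differences and a lower order
term, up to an error that can be absorbed because $s<1$. The proof works directly
on the given domain, and all it needs from the domain is a lower bound on its
volume in balls. It therefore covers every bounded Lipschitz, uniform or John
domain, and all $0<s<1$ and $1\le p<\infty$.
\end{abstract}

\section{Introduction and main results}

Let $n\ge2$ and $1<p<\infty$. On a bounded Lipschitz domain $\Omega\subset\R^n$,
the classical inequalities of Korn estimate the gradient of a field
$\Bu\in W^{1,p}(\Omega;\R^n)$ through its symmetric part $e(\Bu)$:
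\[
\inf_{\Br\in\CR}\|\nabla(\Bu-\Br)\|_{L^p(\Omega)}\le C\|e(\Bu)\|_{L^p(\Omega)},
\qquad
\|\nabla\Bu\|_{L^p(\Omega)}\le C\big(\|e(\Bu)\|_{L^p(\Omega)}+\|\Bu\|_{L^p(\Omega)}\big);
\]
see \cite{KO,Nitsche}. Here
$\CR=\{\Bx\mapsto\BA\Bx+\Bb:\ \BA^\intercal=-\BA,\ \Bb\in\R^n\}$ is the space of
infinitesimal rigid motions.

To state the fractional versions, let $s\in(0,1)$ and put
\[
\CD\Bu(\Bx,\By)=(\Bu(\Bx)-\Bu(\By))\cdot(\Bx-\By).
\]
The norms of $\nabla\Bu$ and $e(\Bu)$ are replaced, respectively, by the seminorms
\[
|\Bu|^p_{W^{s,p}(\Omega)}=\int_\Omega\int_\Omega
\frac{|\Bu(\Bx)-\Bu(\By)|^p}{|\Bx-\By|^{n+sp}}\,d\By\,d\Bx,
\qquad
[\Bu]^p_{\CX^{s,p}(\Omega)}=\int_\Omega\int_\Omega
\frac{|\CD\Bu(\Bx,\By)|^p}{|\Bx-\By|^{n+sp+p}}\,d\By\,d\Bx .
\]
The space $W^{s,p}(\Omega;\R^n)$ consists of the $L^p$ fields for which the first
of these is finite. The second sees only the component of $\Bu(\Bx)-\Bu(\By)$ along
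$\Bx-\By$, and it is unchanged when an element of $\CR$ is added to $\Bu$. For
$p=2$ it gives a strain energy of linearized peridynamics \cite{Silling}, and
Korn's inequalities express the coercivity of that energy.

We use one geometric hypothesis.

\begin{definition}
A bounded measurable set $\Omega\subset\R^n$ of diameter $d>0$ satisfies the measure
density condition with constant $\kappa>0$ if
\begin{equation}\label{density}
|\Omega\cap B(\Bx,t)|\ge\kappa t^n
\qquad\text{for all }\Bx\in\Omega\text{ and }0<t\le d.
\end{equation}
\end{definition}

\begin{remark}\label{rem:lip}
Every bounded open Lipschitz set satisfies \eqref{density}, whatever its Lipschitz
constant $L$. By compactness there is $\delta\in(0,d]$ such that each ball
$B(\Bx,\delta)$ with $\Bx\in\Omega$ lies either in $\Omega$ or in a chart where
$\Omega$ is the region above an $L$-Lipschitz graph. In both cases $\Omega$ contains
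a congruent copy of the cone $\{\Bh=(\Bh',h_n):|\Bh|<\delta,\ h_n>L|\Bh'|\}$ with
vertex $\Bx$. This gives \eqref{density} for $t\le\delta$, and then for all $t\le d$
once $\kappa$ is multiplied by $(\delta/d)^n$.
\end{remark}

\begin{theorem}\label{main}
Let $n\ge2$, $s\in(0,1)$ and $p\in[1,\infty)$. Let $\Omega\subset\R^n$ be a bounded
open Lipschitz set or, more generally, a bounded measurable set satisfying
\eqref{density}. There are constants $C_1,C_2$, depending only on $n,s,p$ and
$\Omega$, such that every $\Bu\in W^{s,p}(\Omega;\R^n)$ satisfies
\begin{equation}\label{korn1}
\inf_{\Br\in\CR}|\Bu-\Br|^p_{W^{s,p}(\Omega)}\le C_1[\Bu]^p_{\CX^{s,p}(\Omega)}
\end{equation}
and
\begin{equation}\label{korn2}
|\Bu|^p_{W^{s,p}(\Omega)}\le
C_2\big([\Bu]^p_{\CX^{s,p}(\Omega)}+\|\Bu\|^p_{L^p(\Omega)}\big).
\end{equation}
\end{theorem}

Harutyunyan, Mengesha, Mikayelyan and Scott \cite[Theorem~1.3]{HMMS} proved
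\eqref{korn1} and \eqref{korn2} for $1<p<\infty$ and Lipschitz sets of sufficiently
small Lipschitz constant, and conjectured that smallness is unnecessary.
Theorem~\ref{main} contains both their theorem and their conjecture. Their proof
combines the inequality on $\R^n$ \cite{SM19} with Nitsche's extension operator
\cite{Nitsche}, a Hardy-type inequality, a partition of unity and compactness.
Earlier results on domains concerned fields vanishing on the boundary
\cite{M19,MS22,Rut,HM23}.

The conjecture has since been settled in several ways. Acosta, Drelichman, Dur\'an,
L\'opez-Garc\'ia and Ojea \cite{ADDLO} reached uniform domains. They use chains of
smoothed Whitney cubes and a discrete Poincar\'e inequality to obtain an estimate
for truncated seminorms, which holds on John domains. Mengesha and Scott \cite{MS26}
treat Lipschitz domains and $1\le p\le\infty$. They begin on a ball, with Fredholm
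theory and a dyadic decomposition, and continue by chaining balls. Scott
\cite{Scott} obtains Korn's inequality on Lipschitz domains, for more general
kernels, by linearizing a nonlinear rigidity estimate that is proved on balls and
summed over scales. Harutyunyan \cite{H26} reduces inequalities of this kind on
uniform domains to unweighted ones on cubes, by dyadic telescoping and seminorm
truncation. The companion paper of Harutyunyan and Mikayelyan \cite{HM26} applies
this to Korn's inequality for $1\le p<\infty$.

These proofs establish a local inequality and then assemble the local pieces. Our
contribution is a proof in which there is nothing to assemble. It rests on the
identity
\begin{equation}\label{identity}
(\Bu(\Bx)-\Bu(\By))\cdot(\Bx-\Bz)
=\CD\Bu(\Bx,\Bz)-\CD\Bu(\By,\Bz)-(\Bu(\By)-\Bu(\Bz))\cdot(\Bx-\By).
\end{equation}
Let $\Bz$ range over the part of $\Omega$ within distance $\lambda|\Bx-\By|$ of
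$\Bx$, with $\lambda$ large. The left side then detects the whole vector
$\Bu(\Bx)-\Bu(\By)$. The last term on the right is not a projected difference, but
its factor $\Bx-\By$ is $\lambda$ times shorter than the radius over which $\Bz$
ranges. Moving to this larger scale costs only $\lambda^s$ in the seminorm. The last
term thus contributes $C\lambda^{s-1}|\Bu|_{W^{s,p}(\Omega)}$, and is absorbed.

Several ingredients have precedents. Absorbing a term that comes from a larger scale
is the mechanism of Marchaud's inequality \cite{Marchaud}, and it also appears in
Dyda's proof of the fractional Hardy inequality \cite{Dyda}. Averaging over a third
point is a standard device for Gagliardo seminorms. Expansions like
\eqref{identity} underlie the classical fact that $\CD\Bu\equiv0$ only for rigid
motions \cite[Proposition~1.2]{TM}. Locating a point from its distances to well
spread reference points is the idea of \cite[Proposition~3.13]{Kohn}, on which
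\cite{Scott} builds. Finally, the Korn-Poincar\'e inequality is known on Lipschitz
domains, see \cite[Lemma~2.1]{HMMS}; we prove it directly. No result from the cited
papers is used in our proofs.

\begin{remark}
Condition \eqref{density} holds for bounded John domains, and hence for bounded
uniform domains, and it does not require connectedness. Among domains it
characterizes the $W^{s,p}$ extension domains \cite{Zhou}. To our knowledge
Theorem~\ref{main} is new in this generality. On the other hand, our constants grow
exponentially in $1/(1-s)$. We do not recover the stability as $s\to1$ proved in
\cite{MS26}, nor do we treat the truncated seminorms of \cite{ADDLO} or the general
kernels of \cite{Scott,H26}.
\end{remark}

Section~\ref{sec:tools} contains two lemmas, and Section~\ref{sec:korn} deduces
Theorem~\ref{main} from them. Section~\ref{sec:more} is a supplement that the main
proof does not need.

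\section{Three-point and Korn-Poincar\'e inequalities}\label{sec:tools}

We represent each field by a Borel function defined at every point of $\Omega$. For
$\lambda\ge1$ and $\Bx\ne\Bz$ in $\Omega$, set
\begin{equation}\label{g}
g_\lambda(\Bx,\Bz)=\frac{|\CD\Bu(\Bx,\Bz)|}{|\Bx-\Bz|}
+\frac{|\Bu(\Bx)-\Bu(\Bz)|}{\lambda}.
\end{equation}

\begin{lemma}[Three-point inequality]\label{lem:three}
Assume \eqref{density}. There is $C=C(n,p,\kappa)$ such that for all $\lambda\ge1$,
all distinct $\Bx,\By\in\Omega$ and all $t$ with $\lambda|\Bx-\By|\le t\le d$,
\begin{equation}\label{three}
|\Bu(\Bx)-\Bu(\By)|^p\le\frac{C}{t^n}
\left(\int_{\Omega\cap B(\Bx,2t)}g_\lambda(\Bx,\Bz)^p\,d\Bz
+\int_{\Omega\cap B(\By,2t)}g_\lambda(\By,\Bz)^p\,d\Bz\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Bv=\Bu(\Bx)-\Bu(\By)$; we may assume $\Bv\neq\bm 0$. We have
\[
\CD\Bu(\Bx,\Bz)=\Bv\cdot(\Bx-\Bz)
+(\Bu(\By)-\Bu(\Bz))\cdot\big((\By-\Bz)+(\Bx-\By)\big),
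\]
which is \eqref{identity}. Let $\Bz\in\Omega\cap B(\Bx,t)$ be different from $\Bx$
and $\By$. Since $|\Bx-\Bz|<t$, $|\By-\Bz|<2t$ and $|\Bx-\By|\le t/\lambda$, the
identity gives
\begin{equation}\label{pointwise}
|\Bv\cdot(\Bx-\Bz)|\le 2t\big(g_\lambda(\Bx,\Bz)+g_\lambda(\By,\Bz)\big).
\end{equation}
Let $\theta=2^{-n-1}\kappa$. The slab
$\{\Bz\in B(\Bx,t):|\Bv\cdot(\Bx-\Bz)|<\theta t|\Bv|\}$ has measure at most
$2\theta t\,(2t)^{n-1}=\kappa t^n/2$. By \eqref{density}, its complement $E$ in
$\Omega\cap B(\Bx,t)$ has measure at least $\kappa t^n/2$. For a.e.\ $\Bz\in E$,
\eqref{pointwise} yields
\[
\theta|\Bv|\le2\big(g_\lambda(\Bx,\Bz)+g_\lambda(\By,\Bz)\big).
\]
Raise this to the power $p$ and average over $E$, which lies in both $B(\Bx,2t)$ and
$B(\By,2t)$.
\end{proof}

The second lemma is needed only for \eqref{korn1}.

\begin{lemma}[Korn-Poincar\'e inequality]\label{lem:KP}
Let $\Omega\subset\R^n$ be a bounded set of positive measure. There is
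$C=C(n,s,p,\Omega)$ such that for every $\Bu\in L^p(\Omega;\R^n)$ some $\Br\in\CR$
satisfies
\[
\|\Bu-\Br\|_{L^p(\Omega)}\le C[\Bu]_{\CX^{s,p}(\Omega)}.
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is bounded,
$K:=\|\CD\Bu\|_{L^p(\Omega\times\Omega)}\le C[\Bu]_{\CX^{s,p}(\Omega)}$. Translate so
that $\int_\Omega\Bz\,d\Bz=\bm0$. The matrix
$\BM=\int_\Omega\Bz\Bz^\intercal d\Bz$ is positive definite because $|\Omega|>0$.
Expanding $\CD\Bu$, we find
\[
\int_\Omega\CD\Bu(\Bx,\Bz)\,\Bz\,d\Bz
=-\BM\Bu(\Bx)-\int_\Omega\big(\Bu(\Bz)\cdot(\Bx-\Bz)\big)\,\Bz\,d\Bz .
\]
The last integral is affine in $\Bx$. Hence, for some matrix $\BA$ and vector $\Bb$,
\[
\Bu(\Bx)=\BA\Bx+\Bb+\Bw(\Bx),\qquad
\Bw(\Bx)=-\BM^{-1}\int_\Omega\CD\Bu(\Bx,\Bz)\,\Bz\,d\Bz,
\]
and $\|\Bw\|_{L^p(\Omega)}\le CK$ by H\"older's inequality. The symmetric part $\BS$
of $\BA$ satisfies
\[
\BS(\Bx-\By)\cdot(\Bx-\By)=\CD\Bu(\Bx,\By)-\CD\Bw(\Bx,\By).
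\]
In $L^p(\Omega\times\Omega)$, the right side has norm at most
$K+C\|\Bw\|_{L^p(\Omega)}\le CK$. The norm of the left side defines a norm on the
finite-dimensional space of symmetric matrices, since a nonzero polynomial cannot
vanish on a set of positive measure. Thus $|\BS|\le CK$. The rigid motion
$\Br(\Bx)=(\BA-\BS)\Bx+\Bb$ satisfies $\Bu-\Br=\BS\Bx+\Bw$, and the lemma follows.
\end{proof}

\section{Fractional Korn's inequalities}\label{sec:korn}

By Remark~\ref{rem:lip}, it suffices to prove Theorem~\ref{main} under
\eqref{density}.

\subsection{Korn's second inequality}\label{sec:second}

\begin{proof}[Proof of \eqref{korn2}]
Let $\lambda\ge1$. In this proof constants depend only on $n,s,p,\kappa$; in
particular they do not depend on $\lambda$. Write
$|\Bu|^p_{W^{s,p}(\Omega)}=I_{\rm near}+I_{\rm far}$, where $I_{\rm near}$ is the
integral over the pairs with $|\Bx-\By|\le d/\lambda$. For the remaining pairs,
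\[
I_{\rm far}\le2^p\|\Bu\|^p_{L^p(\Omega)}\int_{|\Bh|>d/\lambda}\frac{d\Bh}{|\Bh|^{n+sp}}
=C\Big(\frac{\lambda}{d}\Big)^{sp}\|\Bu\|^p_{L^p(\Omega)}.
\]
In $I_{\rm near}$ we apply \eqref{three} with $t=\lambda|\Bx-\By|$. Its two terms
contribute equally, by symmetry in $\Bx$ and $\By$. Integrating first in $\By$, by
Tonelli's theorem, we get
\begin{align*}
I_{\rm near}
&\le\frac{C}{\lambda^n}\int_\Omega\int_\Omega g_\lambda(\Bx,\Bz)^p
\left(\int_{\{\By\in\R^n:\ |\Bx-\By|>|\Bx-\Bz|/(2\lambda)\}}
\frac{d\By}{|\Bx-\By|^{2n+sp}}\right)d\Bz\,d\Bx\\
&\le C\lambda^{sp}\int_\Omega\int_\Omega
\frac{g_\lambda(\Bx,\Bz)^p}{|\Bx-\Bz|^{n+sp}}\,d\Bz\,d\Bx,
\end{align*}
because the inner integral is a constant times $(\lambda/|\Bx-\Bz|)^{n+sp}$. By the
definition \eqref{g} of $g_\lambda$, it follows that
\begin{equation}\label{absorb}
|\Bu|^p_{W^{s,p}(\Omega)}\le
C_*\lambda^{sp}\Big([\Bu]^p_{\CX^{s,p}(\Omega)}+d^{-sp}\|\Bu\|^p_{L^p(\Omega)}\Big)
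+C_*\lambda^{-(1-s)p}\,|\Bu|^p_{W^{s,p}(\Omega)}
\end{equation}
with $C_*=C_*(n,s,p,\kappa)\ge1$. As $s<1$, we can choose $\lambda\geq 1$ so that
$C_*\lambda^{-(1-s)p}=1/2$. The last term is finite by hypothesis. Subtracting it
from both sides proves \eqref{korn2}.
\end{proof}

\subsection{Korn's first inequality}

\begin{proof}[Proof of \eqref{korn1}]
Take $\Br\in\CR$ from Lemma~\ref{lem:KP}. It is Lipschitz and $\Omega$ is bounded, so
$\Bu-\Br\in W^{s,p}(\Omega;\R^n)$. Since $\CD\Br=0$, inequality \eqref{korn2} applied
to $\Bu-\Br$ gives
\[
|\Bu-\Br|^p_{W^{s,p}(\Omega)}
\le C_2\big([\Bu]^p_{\CX^{s,p}(\Omega)}+\|\Bu-\Br\|^p_{L^p(\Omega)}\big)
\le C_1[\Bu]^p_{\CX^{s,p}(\Omega)}.
\]
This finishes the proof of Theorem~\ref{main}.
\end{proof}

\section{Fractional Korn's inequalities for $L^p$ fields and epigraphs}\label{sec:more}

Regularizing the kernel removes the assumption that $|\Bu|_{W^{s,p}(\Omega)}$ is
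finite, and the same argument applies to unbounded sets. For bounded Lipschitz
domains, part (i) below is contained in \cite{MS26}. Part (ii) includes the
inequality on $\R^n$ from \cite{SM19}, and it extends \cite[Theorem~3.1]{HMMS} to
epigraphs with any Lipschitz constant.

\begin{proposition}
Let $s\in(0,1)$ and $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] Theorem~\ref{main} holds for all $\Bu\in L^p(\Omega;\R^n)$. In particular,
an $L^p$ field with $[\Bu]_{\CX^{s,p}(\Omega)}<\infty$ belongs to
$W^{s,p}(\Omega;\R^n)$.
\item[(ii)] Let $\Omega\subset\R^n$ be measurable, with
$|\Omega\cap B(\Bx,t)|\ge\kappa t^n$ for all $\Bx\in\Omega$ and all $t>0$. Then
$|\Bu|_{W^{s,p}(\Omega)}\le C(n,s,p,\kappa)\,[\Bu]_{\CX^{s,p}(\Omega)}$ for all
$\Bu\in L^p(\Omega;\R^n)$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (ii) put $d=\infty$; Lemma~\ref{lem:three} then holds, with the same proof,
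for every finite $t\ge\lambda|\Bx-\By|$. For $\varepsilon>0$ let
\[
\rho(\Bx,\By)=|\Bx-\By|+\varepsilon,\qquad
N_\varepsilon=\int_\Omega\int_\Omega
\frac{|\Bu(\Bx)-\Bu(\By)|^p}{\rho(\Bx,\By)^{n+sp}}\,d\By\,d\Bx .
\]
Then $N_\varepsilon<\infty$, because $\Bu\in L^p$. For $a>0$ and $\gamma>0$ we have
\begin{equation}\label{tail}
\int_{\{\By:\ \rho(\Bx,\By)\ge a\}}\frac{d\By}{\rho(\Bx,\By)^{n+\gamma}}
\le\int_{\R^n}\frac{d\Bh}{\max(a,|\Bh|)^{n+\gamma}}=C(n,\gamma)\,a^{-\gamma}.
\end{equation}
By \eqref{tail} with $\gamma=sp$, the pairs with $\rho>d/\lambda$ contribute at most
$C(\lambda/d)^{sp}\|\Bu\|_{L^p(\Omega)}^p$ to $N_\varepsilon$. In case (ii) there are
no such pairs. For the other pairs use \eqref{three} with $t=\lambda\rho(\Bx,\By)$.
The condition $|\Bx-\Bz|<2t$ implies
$\rho(\Bx,\By)\ge\rho(\Bx,\Bz)/(3\lambda)$. Symmetry, Tonelli's theorem and
\eqref{tail} with $\gamma=n+sp$ therefore bound their contribution by
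\[
C\lambda^{sp}\int_\Omega\int_\Omega
\frac{g_\lambda(\Bx,\Bz)^p}{\rho(\Bx,\Bz)^{n+sp}}\,d\Bz\,d\Bx
\le C\lambda^{sp}[\Bu]^p_{\CX^{s,p}(\Omega)}+C\lambda^{-(1-s)p}N_\varepsilon ,
\]
with $C$ independent of $\lambda$ and $\varepsilon$. Absorb the last term as in
Section~\ref{sec:second} and let $\varepsilon\downarrow0$. Monotone convergence gives
(ii), and \eqref{korn2} in case (i). Inequality \eqref{korn1} follows from
Lemma~\ref{lem:KP} as before.
\end{proof}

\end{document}
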